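\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\x}{\bm x}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Generalized Linear Spectral Statistics of Sample Covariance Matrices without Independent Components:\\ A Sharp Berry--Esseen Theorem in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Berry--Esseen theorem, with explicit mean and variance, for the generalized linear spectral statistic (GLSS) $\tr f(S)B$ of a sample covariance matrix built from $N$ observations in dimension $n$. The test function is smooth, the Hermitian matrix $B$ is arbitrary, $n$ and $N$ are unrelated, and the coordinates of an observation may be dependent. The distribution enters the bound only through a variance bound and a Lindeberg functional for its quadratic forms. Both are dictated by the case $f(\lambda)=\lambda$, so the central limit theorem for all GLSS reduces to the one for the i.i.d.\ sums $\tr SB$. The error is $O(N^{-1/2})$ for independent entries with six moments and for all log-concave distributions. This order is optimal for every $B$ over the class of distributions considered.
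\end{abstract}

\noindent\emph{MSC:} Primary 62H10, 60B20; secondary 60F05.\\
\emph{Keywords:} sample covariance matrix, eigenvectors, dependent coordinates, Stein's method.

\section{Introduction}

The risk of a ridge estimator, the loss of a shrinkage rule and many tests on eigenspaces depend on a sample covariance matrix through both its eigenvalues and its eigenvectors. Let $X=(\x_1,\dots,\x_N)$ have independent columns distributed as a vector $\x\in\mathbb C^n$ with $\E\x\x^*=I$. For deterministic matrices $\Sigma\succeq0$ and $B=B^*$, the basic quantity of this kind is
\begin{equation}\label{glss}
\tr f(S)B,\qquad S=N^{-1}\Sigma^{1/2}XX^*\Sigma^{1/2}.
\end{equation}

For $B=I$, independent entries and $n\asymp N$, the central limit theorem (CLT) for \eqref{glss} is due to Bai and Silverstein \cite{BS04}. Smooth test functions and general complex entries were treated in \cite{NY}, and the regime $n\gg N$ in \cite{QLY}. The rate $N^{-1/2+\epsilon}$ was obtained in \cite{CHBH} under ten moments. Dependent coordinates were considered in \cite{GLPP}, under log-concavity and symmetry conditions, and recently by Yin and Zhou \cite{YZ26}. The latter work allows quadratic forms with larger variance than we do. It assumes stability of the fourth cumulant kernel, moment bounds of all orders and confinement of the spectrum.

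For $B$ of rank one, CLTs were proved in \cite{BMP,PZ,Yang} for independent entries and in \cite{YZ24} for elliptical data. Koltchinskii \cite{Kol} gave normal approximation bounds for Gaussian data when $B$ has bounded nuclear norm and the effective rank of $\Sigma$ is $o(N)$. The Wigner analogue of \eqref{glss} is studied in \cite{CES}.

The closest work is that of Hu, Yang and Han \cite{HYH}, who named \eqref{glss} a GLSS and proved its asymptotic normality for $B$ of any rank. They assume i.i.d.\ entries with four moments, $n\asymp N$, analytic $f$, and nonzero eigenvalues of $\Sigma$ and $B$ bounded away from $0$ and $\infty$. Li, Li and Wang \cite{LLW} later obtained joint limits for several matrices $B$ that are functions of $\Sigma$, again with i.i.d.\ entries and $n\asymp N$. Neither theorem bounds the error of the normal approximation.

This paper strengthens the theorem of \cite{HYH} in three ways.
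\begin{itemize}
\item Independence of the coordinates is replaced by a variance condition and a Lindeberg condition on quadratic forms. The linear statistics $\tr SB$ already require these conditions. Nothing else is assumed about the fourth cumulants, and confinement of the spectrum is a conclusion.
\item The result is a finite-sample bound in Kolmogorov distance, of the optimal order $N^{-1/2}$ when quadratic forms have enough moments.
\item The constants do not depend on $n$, $\Sigma$ or $B$. One statement covers fixed $n$, $n\asymp N$ and $n\gg N$, with no condition on the spectrum of $B$.
\end{itemize}

Section \ref{s2} contains the results and two examples. The proofs are in Appendices \ref{sA}--\ref{sE}. They use the leave-one-out martingales of \cite{BS04}, and they view a weighted resolvent trace as the derivative of a log-determinant, as in \cite{LLW}. Our use of Stein's method follows ideas of Chatterjee \cite{Cha} and Bolthausen \cite{Bol}. Outliers are excluded by the argument of Haagerup and Thorbj{\o}rnsen \cite{HT}. The main step is Lemma \ref{rep}, which evaluates an unstructured cumulant tensor on two resolvents and their derivatives, using only second moments of quadratic forms.

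\medskip\noindent\textbf{Notations.} The operator, Frobenius and nuclear norms are $\|A\|$, $\|A\|_F$ and $\|A\|_1$, and $|\bm v|$ is the Euclidean norm. We put $q(A)=\x^*A\x-\tr A$ and $q_k(A)=\x_k^*A\x_k-\tr A$. Conditional expectation given $\x_1,\dots,\x_k$ is $\E_k$. The standard normal distribution function is $\Phi$.

\section{Normal Approximation for GLSS}\label{s2}

\subsection{Preliminaries on the sample covariance matrix}

Put $\tau=\tr\Sigma/N$ and $H=N^{-1}X^*\Sigma X-\tau I_N$. We write test functions as
\begin{equation}\label{fg}
f(\lambda)=f(0)+\lambda\,g(\lambda-\tau),\qquad\lambda\ge0,
\end{equation}
and associate with $B$ the quantities
\[
D=\Sigma^{1/2}B\Sigma^{1/2},\qquad a=\tr D/N,\qquad s^2=\|D\|_F^2/N+a^2 .
\]
The singular value decomposition of $\Sigma^{1/2}X$ gives
\begin{equation}\label{comp}
\tr f(S)B=f(0)\tr B+N^{-1}\tr g(H)X^*DX.
\end{equation}

Let $\underline m^0_n$ be the companion Mar\v cenko--Pastur transform for $n/N$ and the spectrum of $\Sigma$ \cite{BS10}, and let $b(z)=\underline m^0_n(z+\tau)$. Thus $b$ is the Stieltjes transform of a probability measure, and for $z\notin\mathbb R$,
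\begin{equation}\label{mp}
\frac1b=-z+\frac1N\tr(M-\Sigma),\qquad M=\Sigma(I+b\Sigma)^{-1}.
\end{equation}
We set $U=U(z)=bM=I-(I+b\Sigma)^{-1}$.

Let $p_0$ be a large absolute integer. Fix a real $\chi\in C_c^\infty(-4,4)$ equal to $1$ on $[-7/2,7/2]$, and an even real $\chi_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For real $g\in C^{p_0}[-4,4]$ let $d\mu_g=\pi^{-1}\bar\partial\tilde g\,d^2z$, where $\tilde g(u+iv)=\chi_0(v)\sum_{j<p_0}(\chi g)^{(j)}(u)(iv)^j/j!$. The Helffer--Sj\"ostrand formula reads
\begin{equation}\label{hs}
(\chi g)(u)=\int\frac{d\mu_g(z)}{u-z},\qquad\int|\Im z|^{1-p_0}\,d|\mu_g|\le C\|g\|_{C^{p_0}[-4,4]}.
\end{equation}
The deterministic functions $F$ integrated below are analytic off $[-3,3]$. If $g$ is analytic near $[-3,3]$, Stokes' theorem turns $\int F\,d\mu_g$ into the usual integral $-(2\pi i)^{-1}\oint gF\,dz$ around that interval.

\subsection{Main results}

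\begin{assumption}\label{a1}
$\E\x\x^*=I$, and for all $A\in\mathbb C^{n\times n}$,
\[
\E|q(A)|^2+\E|\x^\top A\x-\E\x^\top A\x|^2\le K\|A\|_F^2 .
\]
\end{assumption}

\begin{assumption}\label{a2}
$\|\Sigma\|\le1$ and $\|\Sigma\|\tr\Sigma\le N$.
\end{assumption}

For real $\x$ the two terms in Assumption \ref{a1} coincide. Assumption \ref{a2} only fixes the unit of measurement, since every $\Sigma$ satisfies it after division by a scalar. The error of the approximation will be
\[
\ell_N=\frac1{\sqrt N}\Big(1+\int_0^{\sqrt N}L(u)\,du\Big),\qquad
L(u)=\sup_{A=A^*,\ \|A\|_F\le1}\E\,q(A)^2\,\I_{\{|q(A)|>u\}}.
\]
Note that $N^{-1/2}\le\ell_N\le1+K$. For bounded $K$, we have $\ell_N\to0$ exactly when $L(\epsilon\sqrt N)\to0$ for every $\epsilon>0$.

Let $x_i$ be the coordinates of $\x$ and $P=\E\x\x^\top$. Define the tensor $\kappa$ by
\begin{equation}\label{pi}
\E(x_i\bar x_j-\delta_{ij})(x_k\bar x_l-\delta_{kl})=\delta_{il}\delta_{kj}+P_{ik}\bar P_{jl}+\kappa_{ijkl}=:\pi^1_{ijkl}+\pi^2_{ijkl}+\pi^3_{ijkl},
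\end{equation}
and put $Q_h(A,A')=\sum\pi^h_{ijkl}A_{ji}A'_{lk}$. Then $Q:=Q_1+Q_2+Q_3$ satisfies $Q(A,A')=\E q(A)q(A')$. We also need
\begin{align}
\cK(A_1,A_2,A_3,A_4)&=\sum\kappa_{ijkl}\,\kappa_{i'j'k'l'}(A_1)_{ji'}(A_2)_{j'i}(A_3)_{lk'}(A_4)_{l'k},\label{K}\\
\mathcal G(A,A')&=-\log\Big(1-\frac{Q_2(A,A')}N\Big)+\frac{Q_3(A,A')}N+\frac{\cK(A,A,A',A')}{2N^2},\notag\\
\mathcal C(A,A')&=-\log\Big(1-\frac{\tr AA'}N\Big)+\mathcal G(A,A').\notag
\end{align}
The matrix $B$ enters through the following functions of $z$:
\begin{equation}\label{dots}
\begin{gathered}
\dot b=-b^2\,\frac{Na+\tr D(U^2-2U)}{N-\tr U^2},\qquad\dot U=(I-U)(bD+\dot b\Sigma)(I-U),\\
e=b\,(Na-\tr DU),\qquad\omega=\partial_t\,\mathcal G(U+t\dot U,U)\big|_{t=0}.
\end{gathered}
\end{equation}

Call $(f,B)$ \emph{admissible} if $D\ne0$ and \eqref{fg} holds for a real Borel function $g$ with $\|g\|_{C^{p_0}[-4,4]}\le1$. Nothing is required of $g$ outside $[-4,4]$. For admissible pairs $(f_i,B_i)$, $i\le r$, define
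\begin{align*}
\Theta_i&=\frac1{s_i}\Big(\tr f_i(S)B_i-f_i(0)\tr B_i-\int(e_i-\omega_i)\,d\mu_{g_i}\Big),\\
\Omega_{ij}&=\frac1{s_is_j}\iint\partial_t\partial_{t'}\,\mathcal C\big(U(z)+t\dot U_i(z),\,U(z')+t'\dot U_j(z')\big)\Big|_{t=t'=0}\,d\mu_{g_i}(z)\,d\mu_{g_j}(z').
\end{align*}

\begin{theorem}\label{main}
Let $n,N\ge1$ and let Assumptions \ref{a1} and \ref{a2} hold. Put $\Theta=\sum_i\Theta_i$ and $\sigma^2=\sum_{i,j}\Omega_{ij}$.

(i) There are a constant $C=C(K,r)$ and a random variable $\Theta^\circ$, equal to $\Theta$ on $\{\|H\|\le7/2\}$, such that $|\Omega_{ij}|\le C$ and
\[
\Pp(\|H\|>7/2)+|\E\Theta^\circ|+|\Var\Theta^\circ-\sigma^2|\le C\ell_N .
\]

(ii) If $\sigma^2\ge c_0>0$, then
\[
\sup_{u\in\mathbb R}\big|\Pp(\Theta/\sigma\le u)-\Phi(u)\big|\le C(K,r,c_0)\,\ell_N .
\]
\end{theorem}

The $f_i$ may be multiplied by scalars, so the Cram\'er--Wold device gives a joint CLT. Part (i) covers the degenerate directions.

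\begin{corollary}\label{cor}
Let $N\to\infty$, with $n$, $\Sigma$, $f_i$, $B_i$ and the law of $\x$ depending on $N$. If $K$ is bounded and $\ell_N\to0$, then $(\Theta_1,\dots,\Theta_r)$ is tight. It converges in law to $\mathcal N(0,\Omega_\infty)$ along every subsequence on which $\Omega\to\Omega_\infty$.
\end{corollary}

The hypotheses and the rate are forced by $f(\lambda)=\lambda$.

\begin{theorem}\label{sharp}
In (i) and (ii), let $\Sigma$ be invertible.

(i) For real $\x$, Assumption \ref{a1} holds with bounded $K$ if and only if $N\Var(\tr SB)/\|D\|_F^2$ is bounded uniformly in $B\neq0$.

(ii) Let $K$ be bounded. Then $\ell_N\to0$ if and only if the standardized $\tr SB$ tends to $\mathcal N(0,1)$ along every subsequence and choice of $B$ for which the ratio in (i) stays away from $0$.

(iii) For all $n,N,\Sigma,B$ with $D\ne0$, there is a law of $\x$ with $K\le C$ and $\ell_N\le CN^{-1/2}$ under which $\tr SB$ has Kolmogorov distance at least $cN^{-1/2}$ from every continuous law. Here $C,c>0$ are absolute.
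\end{theorem}

\begin{remark}
Corollary \ref{cor} contains the asymptotic normality proved in \cite{HYH}, with the mean and covariance in a different form. In that setting Assumption \ref{a2} holds after $\Sigma$ is divided by a constant, $s^2\le C\operatorname{rank}(B)/N$, and $\ell_N\to0$ by Example \ref{ex1}. The test functions there are analytic on an interval that contains the spectrum with probability tending to one \cite[Chapter 5]{BS10}. They can therefore be replaced by smooth functions on $\mathbb R$.
\end{remark}

\begin{remark}
We have not optimized $p_0$; for independent entries, \cite{NY} and \cite{Yang} need fewer derivatives when $B=I$ or $B$ has rank one. The rate is optimal over the class of distributions, and a particular distribution may do better. The unit in Assumption \ref{a2} is comparable to the natural spectral scale $\|\Sigma\|+\|\Sigma\|_F/\sqrt N$ if $\tr\Sigma=O(N\|\Sigma\|)$ or if the nonzero eigenvalues of $\Sigma$ are comparable. Otherwise it can be larger.
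\end{remark}

\begin{remark}
The term $\cK$ is quadratic in the fourth cumulants. It reflects the kurtosis of inner products such as $\x_1^*\Sigma\x_2$. Keeping it is what allows us to assume nothing further about $\kappa$. We do not know whether its contribution can remain of order one while $\ell_N\to0$.
\end{remark}

\subsection{Two examples}

\begin{example}\label{ex1}
Let the $x_i$ be independent copies of a centered real or complex variable $\xi$ with $\E|\xi|^2=1$ and $\E|\xi|^4<\infty$. The value of $\E\xi^2$ is arbitrary. Then, with $C$ depending only on $\E|\xi|^4$,
\begin{equation}\label{iid}
K\le C,\qquad\ell_N\le CN^{-1/2}+C\,\E|\xi|^4\min(1,|\xi|^2/\sqrt N).
\end{equation}
So four moments give the CLT and six moments give the rate $N^{-1/2}$, uniformly in $n$, $\Sigma$ and $B$. The rate is optimal in this model too: for $\Sigma=I$ and $|\xi|^2\in\{0,2\}$, the entry $S_{11}$ is a scaled binomial. Here $Q_3(A,A')=(\E|\xi|^4-|\E\xi^2|^2-2)\sum_iA_{ii}A'_{ii}$.
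\end{example}

\begin{example}
Let $\x\in\mathbb R^n$ be isotropic and log-concave. Letwin \cite[Theorem 1.2]{Let} proved that $\E q(A)^2\le8\tr A^2$ for real symmetric $A$. Quadratic polynomials of a log-concave vector satisfy $\E q^4\le C(\E q^2)^2$ with $C$ absolute \cite{CW}. Hence $K\le16$, $L(u)\le C/u^2$ and $\ell_N\le CN^{-1/2}$.
\end{example}

\appendix
\section{Auxiliary estimates}\label{sA}

\subsection{Conventions}

A \emph{direction} is any pair $(D,a)$ with $D=D^*$, $a\in\mathbb R$ and $\|D\|_F^2/N+a^2\le1$. Put
\[
V=N^{-1}X^*DX+(a-\tr D/N)I,\qquad R=(H-z)^{-1},\qquad Z=\tr RV .
\]
The quantities \eqref{dots} are defined for every direction and are linear in it. We prove Theorem \ref{main} for $\sum_i\tr g_i(H)V_i$ with arbitrary directions. By \eqref{comp}, a GLSS corresponds to the direction $(D,\tr D/N)/s$.

Spectral parameters $z,z'$ are nonreal, with real parts in $[-4,4]$ and imaginary parts in $[-1,1]$. Let $\eta=\min(|\Im z|,|\Im z'|)$. Arguments about one parameter are written for $\Im z>0$; the other case follows by conjugation. Both $u\lesssim v$ and $u=O(v)$ mean $|u|\le C(K)\eta^{-p}v$ with $p$ absolute. In Appendices \ref{sB} and \ref{sC} we may assume that any given quantity of order $O(N^{-1/2})$ is small. Otherwise $N\lesssim1$, and the claims follow from the a priori bounds below, which are polynomial in $N$ and $1/\eta$.

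Replacing $(\Sigma,z)$ by $(\Sigma+tD,z-ta)$ changes $H-z$ into $H-z+tV$. We regard every quantity as a function of $t$ through this substitution, and a dot denotes $\partial_t$ at $0$. Differentiating \eqref{mp} shows that this agrees with \eqref{dots}. Primed quantities depend in the same way on $(z',D',a')$ and a second variable $t'$.

The \emph{jet} of $J$ consists of $J,\partial_tJ,\partial_{t'}J,\partial_t\partial_{t'}J$ at $0$. Expectations of jets are taken coefficientwise. Let $|J|_*$ be the sum of the absolute values of the four coefficients, and define $\|\cdot\|_{F*}$, $\|\cdot\|_{1*}$ and $O_*$ similarly. Norms without a star refer to $t=t'=0$. By Leibniz' rule $|\cdot|_*$ is submultiplicative. Also $|1/J|_*\lesssim1$ whenever $|J|_*+|1/J|\lesssim1$.

In the \emph{$m$-hybrid} ensemble, the first $m$ columns have the law of $\x$ and the others are standard complex Gaussian. A Gaussian column has $\pi^2=\pi^3=0$, $K=3$ and $\ell_N\le CN^{-1/2}$. Appendices \ref{sA} and \ref{sB} apply to all hybrids, while $Q_h$ and $\cK$ always refer to the law of $\x$.

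We use the Efron--Stein inequality in the following form. If $J$ is a function of independent variables and $J_k$ does not depend on the $k$th, then $\Var J\le\sum_k\E|J-J_k|^2$.

\subsection{Quadratic forms and the deterministic equivalent}

A \emph{flattening} of a 4-tensor is an $n^2\times n^2$ matrix obtained by splitting its indices into two pairs.

\begin{lemma}\label{qf}
(a) Let each of $\bm y,\tilde{\bm y}$ be distributed as a column or its conjugate, with any joint law. Then $\E|A\bm y|^4\le C\|A\|_F^4$ and $\E|\bm y^\top A\tilde{\bm y}|^2\le C\|A\|_1^2$.

(b) If $\|A_i\|_F\le1$, then $\E|q(A_1)|(1+|q(A_2)|)\min(1,|q(A_3)|/\sqrt N)\le C\ell_N$.

(c) All flattenings of $\pi^1,\pi^2,\pi^3$ have norm at most $K+2$, except $(il|kj)$ for $\pi^1$ and $(ik|jl)$ for $\pi^2$. Consequently $|Q_h(A,A')|\le C\|A\|_F\|A'\|_F$, and for every ordering $(i,j,k,l)$ of $1,2,3,4$,
\begin{equation}\label{Kb}
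|\cK(A_1,\dots,A_4)|\le C\min\Big(\prod_h\|A_h\|_F,\ \|A_i\|_1\|A_j\|_1\|A_k\|\|A_l\|\Big).
\end{equation}
\end{lemma}

\begin{proof}
(a) The first bound follows from $|A\x|^2=\|A\|_F^2+q(A^*A)$. It gives the second for $A$ of rank one by Cauchy--Schwarz, and then for all $A$ by the singular value decomposition.

(b) The term coming from the $1$ is at most $K/\sqrt N$. For the other, split each $A_i$ into Hermitian and anti-Hermitian parts and bound all factors by the largest of the six forms. For Hermitian $A$ with $\|A\|_F\le1$, Fubini's theorem gives $\E q(A)^2\min(1,|q(A)|/\sqrt N)\le\ell_N$.

(c) The claims for $\pi^1,\pi^2$ follow from $\|P\|\le1$. The flattening $(ij|kl)$ of $\kappa$ is bounded by \eqref{pi}, and $(il|kj)$ by the symmetry $\kappa_{ijkl}=\kappa_{kjil}$. For $(ik|jl)$, write
\[
\kappa_{ijkl}=\E(x_ix_k-P_{ik})\overline{(x_jx_l-P_{jl})}-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj}
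\]
and use the second term of Assumption \ref{a1}. Finally, up to transposing some arguments, $\cK=\tr[\mathsf K(A_i\otimes A_j)\mathsf K'(A_k\otimes A_l)]$ for two flattenings $\mathsf K,\mathsf K'$ of $\kappa$. H\"older's inequality gives \eqref{Kb}.
\end{proof}

\begin{lemma}\label{det}
(a) The functions $b$ and $U$ are analytic off $[-3,3]$, and $\|U\|_F^2<N$ there.

(b) $\Im b\gtrsim1$, $|b|_*+\|M\|\lesssim1$, $\|M\|_{F*}\lesssim\sqrt N$ and $1-\|U\|_F^2/N\gtrsim1$.

(c) Let $\Im\tilde b\gtrsim1$, $|\tilde b|_*\lesssim1$ and $\tilde M=\Sigma(I+\tilde b\Sigma)^{-1}$. Then $\|\tilde M\|\lesssim1$ and $\|\tilde M\|_{F*}\lesssim\sqrt N$. If also $1/\tilde b=-z+\tr(\tilde M-\Sigma)/N+\delta$ with $|\delta|\le\eta$, then $|\tilde b-b|_*\lesssim|\delta|_*$. The same statement holds without stars.
\end{lemma}

\begin{proof}
We have $\tr\Sigma^2\le N$, and \eqref{mp} reads $zb+1+b^2N^{-1}\tr\Sigma^2(I+b\Sigma)^{-1}=0$. On $|b|=1/2$ the sum of the last two terms has modulus at most $3/2$. For $|z|>3$, Rouch\'e's theorem therefore gives exactly one root in $|b|<1/2$. This root is analytic in $z$, is real for real $z$, and equals $b(z)$ when $|\Im z|>3$. Hence the measure of $b$ is supported in $[-3,3]$, so $\Im b\gtrsim1$, and $\|U\|_F^2<N$ for $|z|>3$. For nonreal $z$, the imaginary part of \eqref{mp} gives
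\[
1-\|U\|_F^2/N=|b|^2\,\Im z/\Im b\ \ge\ \Im z\,\Im b .
\]
This proves (a) and the last claim of (b). Now \eqref{dots} gives $|\dot b|\lesssim1$, because $\|M\|\le1/\Im b$. The remaining bounds on $M$ follow from $(I+b\Sigma)^{-1}=I-bM$ and $\dot M=(I-U)D(I-U)-\dot bM^2$. The same argument applies to $\tilde M$.

In (c), the imaginary part of the equation gives $\|\tilde b\tilde M\|_F^2\le N$. Subtracting \eqref{mp} gives $(b-\tilde b)(1-\tr(\tilde b\tilde MU)/N)=b\tilde b\delta$. The second factor has modulus $\gtrsim1$ by Cauchy--Schwarz and (b).
\end{proof}

\subsection{Removing one column}

Define
\[
T=\Sigma-N^{-1}\Sigma XRX^*\Sigma,\qquad\Lambda^2=1+N^{-2}\|DX\|_F^2+N^{-1}\|V\|_F^2 .
\]
This subsection remains valid if some columns of $X$ are deleted, with $N$ and $\tau$ unchanged.

\begin{lemma}\label{apr}
Let $F=\Sigma XR/\sqrt N$ and $\hat F=RX^*\Sigma/\sqrt N$. Then $\|T\|+\|F\|+\|\hat F\|\lesssim1$, and
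\[
\|T\|_F\lesssim\sqrt N,\quad|\tr(T-\Sigma)|\lesssim N,\quad\|\dot T\|_F\lesssim\sqrt N\Lambda,\quad|\tr(\dot T-D)|\lesssim N\Lambda .
\]
Moreover $\E\Lambda^2\I_{\{\Lambda^2>7\}}\le C/N$, and so $\E\Lambda^2\le C$.
\end{lemma}

\begin{proof}
Let $w=z+\tau$, so that $|w|\|\Sigma\|\le6$. We have $T=-w\Sigma^{1/2}(S-w)^{-1}\Sigma^{1/2}$. Both $\|F\|^2$ and $\|\hat F\|^2$ are at most
\[
\|\Sigma\|\sup_{\lambda\ge0}\lambda/|\lambda-w|^2\le\|\Sigma\|(\eta^{-1}+|w|\eta^{-2}).
\]
This proves the first claim. The next four follow from the identity
\[
\dot T-D=-N^{-1/2}(DX\hat F+FX^*D)+FV\hat F
\]
and the fact that $T-\Sigma$ and $\dot T-D$ have rank at most $3N$.

Since $V_{kk}=a+q_k(D)/N$, we have $\Lambda^2\le3+\Xi+\Xi_0$, where
\[
\Xi=N^{-2}\sum_k|D\x_k|^2+N^{-3}\sum_{k\ne l}|\x_k^*D\x_l|^2,\qquad\Xi_0=2N^{-3}\sum_kq_k(D)^2 .
\]
Here $\E\Xi\le2$ and $\E\Xi_0\le C/N$. Lemma \ref{qf}(a) gives $\E|\x_k^*D\x_l|^4\le C\E|D\x_l|^4\le CN^2$. Terms with disjoint indices are independent, so $\Var\Xi\le C/N$. On $\{\Lambda^2>7\}$ we have $|\Xi-\E\Xi|+\Xi_0>2$, and hence $\Lambda^2\le C(|\Xi-\E\Xi|^2+\Xi_0)$.
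\end{proof}

A subscript $k$ on $X,H,T,Z,\Lambda$ means that column $k$ is deleted. Note that $\Lambda_k\le\Lambda$. Put
\[
\beta_k=R_{kk},\qquad1/b_k=-z+\tr(T_k-\Sigma)/N,\qquad U_k=b_kT_k,\qquad Y_k=T_k\x_k\x_k^*T_k/N .
\]
The Schur complement formula gives
\begin{equation}\label{schur}
1/\beta_k=1/b_k+q_k(T_k)/N,\qquad\Delta_k:=T-T_k=-\beta_kY_k .
\end{equation}
It also shows that $\beta_kT_k\x_k/\sqrt N$ is the $k$th column of $F$, and that $\beta_k\x_k^*T_k/\sqrt N$ is the $k$th row of $\hat F$. Since $\Im T_k\preceq0$, Lemma \ref{apr} yields
\begin{equation}\label{beta}
|\beta_k|+|b_k|+|1/b_k|\lesssim1,\qquad|\dot b_k|\lesssim\Lambda_k,\qquad|\beta_k|\big(|T_k\x_k|+|T_k^*\x_k|\big)\lesssim\sqrt N .
\end{equation}
Introduce
\begin{align*}
\eps_k&=N^{-1}\big(|q_k(T_k)|+|q_k(\dot T_k)|/\Lambda_k+|q_k(T_k^*T_k)|+|q_k(T_kT_k^*)|\big),\\
\nu_k&=1+\big(|\dot T_k\x_k|+|\dot T_k^*\x_k|\big)/(\Lambda_k\sqrt N).
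\end{align*}
Conditionally on $X_k$, we have $\E\eps_k^2\lesssim1/N$ and $\E\nu_k^4\lesssim1$. Differentiate \eqref{schur}, using $\dot\beta_k=-\beta_k^2\,\partial_t(1/\beta_k)$ and \eqref{beta}. Since $\Delta_k$ and $\dot\Delta_k$ have rank at most three, we get
\begin{equation}\label{env}
\begin{aligned}
|\beta_k-b_k|&\lesssim\eps_k,&|\dot\beta_k-\dot b_k|&\lesssim\Lambda_k\eps_k,\\
\|Y_k\|_1&\lesssim1+\eps_k,\qquad&\|\dot Y_k\|_1&\lesssim\Lambda_k\nu_k(1+\eps_k)^{1/2},\\
\|\Delta_k\|_1&\lesssim1,&\|\dot\Delta_k\|_1&\lesssim\min\{\Lambda_k(\nu_k+\eps_k),\ \sqrt N\Lambda\}.
\end{aligned}
\end{equation}
In particular $\E\|\Delta_k\|_{1*}^2\lesssim1$.

\section{Two coupled resolvents}\label{sB}

\begin{lemma}\label{first}
$\E|b_k-b|_*^2+\E|\beta_k-b|_*^2\lesssim1/N$ and $\|\E T-M\|_{F*}+\|\E T_k-M\|_{F*}\lesssim1$.
\end{lemma}

\begin{proof}
Define $\tilde b$ by $1/\tilde b=-z+\E\tr(T-\Sigma)/N$. Then $\Im(1/\tilde b)\le-\eta$ and $|1/\tilde b|_*\lesssim1$, so $\Im\tilde b\gtrsim1$ and $|\tilde b|_*\lesssim1$. By Efron--Stein, \eqref{schur} and \eqref{env}, both $1/b_k-1/\tilde b$ and $1/\beta_k-1/\tilde b$ are $O_*(N^{-1/2})$ in $L^2$. Since $|b_k|+|\beta_k|\lesssim1$, so are $b_k-\tilde b$ and $\beta_k-\tilde b$.

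The formula for the columns of $F$ gives $T=\Sigma-N^{-1}\sum_k\beta_kT_k\x_k\x_k^*\Sigma$. Therefore
\[
\E T=\tilde M-\mathcal E\tilde M,\qquad\mathcal E=N^{-1}\sum_k\E\big[(\beta_k-\tilde b)T_k\x_k\x_k^*-\tilde b\Delta_k\big].
\]
We test $\mathcal E$ against a fixed matrix $A$, using Cauchy--Schwarz and Lemma \ref{qf}(a). From $\|AT_k\|_{1*}\lesssim\sqrt N\Lambda_k\|A\|_F$ we get $|\tr A\mathcal E|_*\lesssim\|A\|_F$. From $\|AT_k\|_1+\|T_kAT_k\|_1\lesssim\|A\|_1$ we get $|\tr A\mathcal E|\lesssim N^{-1/2}\|A\|_1$. Thus $\|\mathcal E\|_{F*}\lesssim1$ and $\|\mathcal E\|\lesssim N^{-1/2}$. It follows that $\|\mathcal E\tilde M\|_{F*}\lesssim1$ and $|\tr\mathcal E\tilde M|_*\lesssim\sqrt N$.

Lemma \ref{det}(c) now gives $|\tilde b-b|_*\lesssim N^{-1/2}$. To finish, use $\tilde M-M=(b-\tilde b)\tilde MM$ and $\E\|\Delta_k\|_{1*}\lesssim1$.
\end{proof}

In the \emph{$j$-coupling}, $X'$ has the same first $j$ columns as $X$, and its other columns are independent copies of those of $X$. Primed random quantities are computed from $X'$.

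\begin{lemma}\label{quart}
In every coupling, $\E\cK(T_k,T_k,T_k',T_k')=\cK(M,M,M',M')+O_*(N^{3/2})$.
\end{lemma}

\begin{proof}
Delete column $k$ throughout. The four arguments are computed from the data matrices $X,X,X',X'$. We make these matrices independent, one column index $l$ at a time, keeping their marginal laws. At the end the expectation is $\cK(\E T_k,\E T_k,\E T_k',\E T_k')$, which has the required form by Lemma \ref{first} and \eqref{Kb}. So it suffices to show that each step changes the expectation by $O_*(\sqrt N)$.

Write each argument as $T_l+\Delta_l$ and expand. Terms with at most one $\Delta_l$ have the same expectation before and after the step. Consider a term with at least two, after differentiation by Leibniz' rule. At most two of its arguments carry a dot. Apply \eqref{Kb} with nuclear norms on two of the $\Delta_l$ arguments. An undotted argument contributes $O(1)$, a dotted $\Delta_l$ contributes $O(1)$ in $L^2$, and a dotted $T_l$ contributes $O(\sqrt N)$ in $L^2$. This gives $O(\sqrt N)$ unless the arguments are two undotted $\Delta_l$'s together with $\dot T_l$ and $\dot T_l'$.

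In that case, factor each rank-one matrix $\Delta_l$ into two vectors. Attach the scalar $\beta_l$ to the vector that is contracted with the second $\kappa$ in \eqref{K}; by \eqref{beta} this vector has norm $O(1)$. The other two vectors have the form $\bm v_i=A_i\bm y_i/\sqrt N$, $i=1,2$. Here $A_i$ is one of the matrices $T_l$ or its transpose, and $\bm y_i$ is an $l$th column or its conjugate. By Cauchy--Schwarz and Lemma \ref{qf}(c), the term is
\[
O\Big(\Big(\sum_{u,v}|\bm v_1^\top G_{uv}\bm v_2|^2\Big)^{1/2}\Big),
\]
where $G_{uv}$ is the contraction of the first $\kappa$ with the $u$th row or column of $\dot T_l$ and the $v$th row or column of $\dot T_l'$. Again by Lemma \ref{qf}(c), $\sum\|G_{uv}\|_F^2\lesssim N^2\Lambda_l^2\Lambda_l'^2$. Conditionally on the other columns, Lemma \ref{qf}(a) gives
\[
\E|\bm v_1^\top G_{uv}\bm v_2|^2\lesssim N^{-2}\|A_1^\top G_{uv}A_2\|_1^2\lesssim N^{-1}\|G_{uv}\|_F^2 .
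\]
So this term also has expectation $O(\sqrt N)$.
\end{proof}

Put $\alpha_h=Q_h(U,U')/N$ for $h\le3$, $\alpha_4=\cK(U,U,U',U')/N^2$, and
\[
c_1(\theta)=\frac{\alpha_1}{1-\theta\alpha_1},\qquad c_2(\theta)=\frac{\alpha_2}{1-\theta\alpha_2},\qquad c_3(\theta)=\alpha_3+\theta\alpha_4 .
\]
For $h=1,2$ we have $|\alpha_h|\le\|U\|_F\|U'\|_F/N$, so $1-|\alpha_h|\gtrsim1$ by Lemma \ref{det}. Hence the $c_h$ and their first two $\theta$-derivatives are $O_*(1)$ on $[0,1]$. Moreover
\begin{equation}\label{int}
\int_0^1(c_2+c_3)\,d\theta=\mathcal G(U,U'),\qquad\int_0^1(c_1+c_2+c_3)\,d\theta=\mathcal C(U,U').
\end{equation}

\begin{lemma}\label{rep}
Consider the $j$-coupling of the $m$-hybrid, and let $\theta_1=j/N$ and $\theta_2=\theta_3=\min(j,m)/N$. Then for all $k$ and $h=1,2,3$,
\[
\E\big|N^{-1}Q_h(U_k,U_k')-c_h(\theta_h)\big|_*\lesssim N^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $G=Q_h(T,T')/N$, $G_k=Q_h(T_k,T_k')/N$ and $\bar\Lambda^2=\Lambda^2+\Lambda'^2$. Let $\phi_j$ be $\E G$ in the $j$-coupling. Lemma \ref{apr} gives $\E\bar\Lambda^2\I_{\{\bar\Lambda^2>14\}}\lesssim1/N$.

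Call a jet \emph{tame} if its coefficients of order $i=0,1,2$ are $O(\bar\Lambda^i)$. The jets $b_k$, $b_k'$, $G$, $G_k$, $\cK(T_k,T_k,T_k',T_k')/N^2$ and their products are tame. Splitting on $\{\bar\Lambda^2\le14\}$ shows that
\begin{equation}\label{tame}
\E|J_1J_2|_*\lesssim\E|J_1|_*+1/N\qquad\text{for tame }J_1,J_2 .
\end{equation}

\emph{Step 1: concentration.} We have
\begin{equation}\label{incr}
N(G-G_k)=Q_h(\Delta_k,T_k')+Q_h(T_k,\Delta_k')+Q_h(\Delta_k,\Delta_k').
\end{equation}
For a fixed matrix $A$, differentiate $\tr A\Delta_k=-\beta_k\x_k^*T_kAT_k\x_k/N$. This gives
\[
|\tr A\Delta_k|_*\lesssim N^{-1}|\x_k^*T_kAT_k\x_k|_*+N^{-1}\Lambda_k|\x_k^*T_kAT_k\x_k|+\Lambda_k\eps_k|\tr A\Delta_k| .
\]
Now $\|T_kAT_k\|_1\lesssim\sqrt N\|A\|_F$, the derivative of $T_kAT_k$ obeys this bound with a factor $\Lambda_k$, and $|\tr A\Delta_k|\lesssim\|A\|_F$. So the conditional $L^2$ norm of $|\tr A\Delta_k|_*$ is $O(\Lambda_k\|A\|_F/\sqrt N)$. The functional $Q_h(\cdot,T_k')$ is represented by a matrix $A$ with $\|A\|_{F*}\lesssim\sqrt N\Lambda_k'$. Hence the first two terms in \eqref{incr} are $O_*(1)$ in $L^2$ on $\{\bar\Lambda_k^2\le15\}$.

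On the smaller event $\{\bar\Lambda^2\le15\}$, \eqref{env} gives $\|\Delta_k\|_{1*}\lesssim\nu_k+\min(\eps_k,\sqrt N)$. This is $O(1)$ in $L^4$, because $\E\min(\eps_k,\sqrt N)^4\le N\E\eps_k^2$. Consequently
\[
\E|G-G_k|_*^2\,\I_{\{\bar\Lambda^2\le15\}}\lesssim N^{-2}.
\]
Next,
\[
\Lambda^2-\Lambda_k^2=N^{-2}|D\x_k|^2+2N^{-3}|X_k^*D\x_k|^2+N^{-1}(a+q_k(D)/N)^2 .
\]
Use Lemma \ref{qf}(a) for the first two terms, and $\min(1,u)^2\le u$ for the term $q_k(D)^2/N^3$. On $\{\bar\Lambda_k^2\le15\}$, the conditional expectation of $\min(1,\bar\Lambda^2-\bar\Lambda_k^2)^2$ is then $O(N^{-2})$.

Let $\psi(u)=\min(1,(15-u)_+)$. The last two estimates show that $G\psi(\bar\Lambda^2)-G_k\psi(\bar\Lambda_k^2)$ is $O_*(1/N)$ in $L^2$. By Efron--Stein, each coefficient of $G\psi(\bar\Lambda^2)$ has variance $O(1/N)$. Removing $\psi$ costs $O_*(1/N)$ in $L^1$. Also $\E|G-G_k|_*\lesssim N^{-1/2}$ by \eqref{incr} and \eqref{env}. Thus
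\begin{equation}\label{conc}
\E|G_k-\phi_j|_*\lesssim N^{-1/2}.
\end{equation}

\emph{Step 2: a recursion.} The $k$-coupling and the $(k-1)$-coupling differ only in the joint law of $(\x_k,\x_k')$. By \eqref{incr}, $N(\phi_k-\phi_{k-1})$ is the difference between the two expectations of $Q_h(\Delta_k,\Delta_k')$. Let $\eps=\eps_k+\eps_k'$ and $\nu=\nu_k+\nu_k'$. By \eqref{env},
\[
|Q_h(\Delta_k,\Delta_k')-b_kb_k'Q_h(Y_k,Y_k')|_*\lesssim\bar\Lambda_k^2(\eps\nu^2+\eps^2).
\]
Indeed, for $\eps\le1$ use the first two lines of \eqref{env}, and for $\eps>1$ bound the two terms separately. The right side has expectation $O(N^{-1/2})$.

Let $[\pi,\tilde\pi]$ denote the sum \eqref{K} at $(T_k,T_k,T_k',T_k')$, with the two copies of $\kappa$ replaced by $\pi$ and $\tilde\pi$. Given the other columns, \eqref{pi} shows that the two expectations of $Q_h(Y_k,Y_k')$ differ by $N^{-2}\sum_l[\pi^h,\pi^l]$. The sum is over $l=1,2,3$ if $k\le m$, and over $l=1$ otherwise. Direct contraction gives
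\[
[\pi^h,\pi^h]=Q_h(T_k,T_k')^2\quad(h=1,2),\qquad[\pi^3,\pi^3]=\cK(T_k,T_k,T_k',T_k').
\]

If $l\ne h$, one of the two tensors is $\pi^1$ or $\pi^2$. It joins the four matrices into two products, each with one unprimed and one primed factor, such as $T_kT_k'$ or $T_kPT_k'^\top$. By Lemma \ref{qf}(c), the other tensor has a bounded flattening for this pairing. The term is therefore bounded by $C$ times the product of the two Frobenius norms. Its coefficients of order $i$ are $O(\bar\Lambda^iN^{3/2})$, the worst case being $\|\dot T_k\dot T_k'\|_F\|T_k'T_k\|_F$.

Put $v_j=bb'\phi_j$. Combining these facts with \eqref{tame}, \eqref{conc} and Lemmas \ref{first} and \ref{quart}, we obtain
\begin{equation}\label{rec}
N(v_k-v_{k-1})=O_*(N^{-1/2})+\begin{cases}v_{k-1}^2,&h=1,\\ v_{k-1}^2\,\I_{\{k\le m\}},&h=2,\\ \alpha_4\,\I_{\{k\le m\}},&h=3.\end{cases}
\end{equation}
Lemma \ref{first} also gives $v_0=bb'Q_h(\E T,\E T')/N=\alpha_h+O_*(N^{-1/2})$.

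\emph{Step 3: solving the recursion.} We claim that $v_j=c_h(\theta_h)+O_*(N^{-1/2})$. For $h=3$, and for the steps $k>m$ when $h=2$, it is enough to sum \eqref{rec}. For the other steps put $u_k=v_k-c_h(k/N)$ and $w_k=1-k\alpha_h/N$, and note that $|u_k|_*\lesssim1$. Since $\partial_\theta c_h=c_h^2$,
\[
u_k=\Big(1+\frac{2\alpha_h}{Nw_{k-1}}\Big)u_{k-1}+\frac{u_{k-1}^2}N+O_*(N^{-3/2}),\qquad
w_k^2\Big(1+\frac{2\alpha_h}{Nw_{k-1}}\Big)=w_{k-1}^2+O_*(N^{-2}).
\]
Multiply the first relation by $w_k^2$ and sum. This gives $|u_k|_*\le\Gamma(N^{-1/2}+\max_{l<k}|u_l|_*^2)$ for some $\Gamma\lesssim1$. We may assume $4\Gamma^2N^{-1/2}\le1$, and then $|u_k|_*\le2\Gamma N^{-1/2}$ by induction.

Finally, $Q_h(U_k,U_k')/N=b_kb_k'G_k$. By \eqref{tame}, \eqref{conc} and Lemma \ref{first}, this is within $O_*(N^{-1/2})$ of $v_j$ in $L^1$.
\end{proof}

\section{The mean}\label{sC}

Let $y_k=q_k(U_k)/N$. By \eqref{schur}, $\det(H-z)=\det(H_k-z)(1+y_k)/b_k$. Its logarithmic derivative in $t$ is
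\begin{equation}\label{Z}
Z=Z^{(k)}+\frac{\dot y_k}{1+y_k},\qquad Z^{(k)}:=Z_k-\dot b_k/b_k,
\end{equation}
and $Z^{(k)}$ does not depend on $\x_k$. Since $|1+y_k|^{-1}=|\beta_k/b_k|\lesssim1$, we have
\begin{equation}\label{y}
|y_k/(1+y_k)|\lesssim\min(1,|y_k|).
\end{equation}
Also $\E|\dot y_k|^2\lesssim1/N$, so Efron--Stein gives $\Var Z\lesssim1$ in every hybrid.

\begin{lemma}\label{mean}
If all columns have the law of $\x$, then $\E Z=e-\omega+O(\ell_N)$.
\end{lemma}

\begin{proof}
First let all columns be Gaussian. Put $\Pi=XRX^*/N$, $\hat b=\tr R/N$ and $\tilde b=\E\hat b$. By Lemma \ref{first} we may assume $\Im\tilde b\gtrsim1$. Gaussian integration by parts, $\E X_{ik}J=\E\,\partial J/\partial\bar X_{ik}$, gives for every matrix $A$
\[
\E\tr A\Pi=\E\,\hat b\,(\tr A-\tr A\Sigma\Pi).
\]
Here $\hat b$ is $Z$ for the pair $(0,1/N)$, and $\tr A\Sigma\Pi$ is $Z$ for the pair $(A\Sigma,\tr A\Sigma/N)$. By linearity and $|\tr A\Sigma|\le\sqrt N\|A\|_F$, their variances are $O(N^{-2})$ and $O(\|A\|_F^2/N)$. Hence
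\[
\E\tr A(I+\tilde b\Sigma)\Pi=\tilde b\tr A+O(N^{-3/2}\|A\|_F).
\]
Take $A=D(I+\tilde b\Sigma)^{-1}$. Since $Z=\tr D\Pi+(Na-\tr D)\hat b$, we get
\[
\E Z=\tilde b\,(Na-\tilde b\tr D\tilde M)+O(1/N).
\]
For the direction $(\Sigma,0)$ we have $Z=N+zN\hat b$. The last display then says that $\tilde b$ solves \eqref{mp} up to $O(N^{-2})$. By Lemma \ref{det}(c), $\tilde b=b+O(N^{-2})$. Thus $\E Z=e+O(1/N)$ for every direction.

Now pass from the $(k-1)$-hybrid to the $k$-hybrid. By \eqref{y} and Lemma \ref{qf}(b), conditionally on $X_k$,
\[
\E\frac{\dot y_k}{1+y_k}=-\E\dot y_ky_k+O(\Lambda_k\ell_N/N).
\]
The quantity $N^2\E\dot y_ky_k$ is $Q(\dot U_k,U_k)$ for the law of $\x$, and $Q_1(\dot U_k,U_k)$ for a Gaussian column. So $\E Z$ changes by $-N^{-2}\E(Q_2+Q_3)(\dot U_k,U_k)+O(\ell_N/N)$. By Lemma \ref{rep} with $z'=z$, $j=N$ and $m=k$, this equals
\[
-N^{-1}\partial_t(c_2+c_3)(k/N)+O(\ell_N/N).
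\]
Sum over $k$ and use \eqref{int}.
\end{proof}

\section{A Berry--Esseen lemma}

In this section $\ell=\ell_N$, and constants depend only on $K$, $\Gamma$ and $c_0$.

\begin{lemma}\label{stein}
Let $W\in L^2$ be a real centered function of $X$, and let $\Gamma\ge1$. Suppose that for each $k$,
\[
\sqrt N(W-W_k)=q_k(A_k)+r_k,
\]
where $W_k\in\mathbb R$ and $A_k=A_k^*$ are functions of $X_k$, and $\|A_k\|_F\le\Gamma$. Suppose also that
\begin{align}
\E r_k^2+\E|r_k|(1+|q_k(A)|)&\le\Gamma\ell\qquad\text{for all }A=A(X_k)\text{ with }\|A\|_F\le1,\label{h1}\\
\E|Q(A_k,\E_kA_k)-\gamma_k|+\Big|N^{-1}\sum_j\gamma_j-\sigma^2\Big|&\le\Gamma\ell\label{h2}
\end{align}
for some real numbers $\gamma_k$ and $\sigma^2$. Then $|\E W^2-\sigma^2|\le C\ell$. If $\sigma^2\ge c_0$, then
\[
d:=\sup_u|\Pp(W/\sigma\le u)-\Phi(u)|\le C\ell .
\]
\end{lemma}

\begin{proof}
Put $\xi_k=q_k(A_k)/\sqrt N$, $\bar\xi_k=q_k(\E_kA_k)/\sqrt N$ and $\bar r_k=(\E_k-\E_{k-1})r_k$. The martingale differences of $W$ are $\bar\xi_k+\bar r_k/\sqrt N$, and the $k$th has mean zero given $X_k$. The variable $\E_k|q_k(A_k)|$ is an average of terms $|q_k(A)|$, in which $A$ is $A_k$ with the later columns frozen. Therefore \eqref{h1} gives
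\[
\E|\bar r_kq_k(A_k)|\le\E\big[|r_k|\,\E_k|q_k(A_k)|\big]+C\E|r_k|\le C\ell .
\]
Let $\varphi$ be $2$-Lipschitz. Expand $W$ in martingale differences and subtract $\varphi(W_k)$ in the $k$th term. Using \eqref{h1} and the last bound, we get
\begin{equation}\label{cov}
\E W\varphi(W)=\sum_k\E\,\bar\xi_k\big(\varphi(W_k+\xi_k)-\varphi(W_k)\big)+O(\ell).
\end{equation}
Since $N\E[\xi_k\bar\xi_k\mid X_k]=Q(A_k,\E_kA_k)$, the choice $\varphi(w)=w$ proves the first claim.

For the second, rescale so that $\sigma=1$. Let $\lambda\in[\ell,1]$. Let $h$ equal $1$ on $(-\infty,u]$ and $0$ on $[u+\lambda,\infty)$, and be linear in between. The bounded solution of $\varphi'(w)-w\varphi(w)=h(w)-\int h\,d\Phi$ satisfies $|\varphi|,|\varphi'|\le2$ \cite[Lemma 2.4]{CGS}. The equation then gives $|\varphi'(w+v)-\varphi'(w)|\le\varpi(w,|v|)$, where
\[
\varpi(w,v)=C(1+|w|)\min(1,v)+\min(1,v/\lambda)\,\I_{\{|w-u|\le\lambda+v\}}.
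\]
Let $\zeta_k=\max(|\xi_k|,|\bar\xi_k|,N^{-1/2})$ and $\rho=\max_kN\E\zeta_k^2\varpi(W_k,\zeta_k)$. By \eqref{cov} and \eqref{h2},
\[
\E W\varphi(W)=N^{-1}\sum_k\gamma_k\,\E\varphi'(W_k)+O(\ell+\rho).
\]
The $\gamma_k$ are bounded. Since $N\zeta_k^2\ge1$ and $\lambda\ge N^{-1/2}$,
\[
\E|\varphi'(W)-\varphi'(W_k)|\le\rho+CN^{-1/2}\,\E(1+|W|+\lambda^{-1})|r_k|\le\rho+C\ell .
\]
Hence
\begin{equation}\label{sm}
\Big|\E h(W)-\int h\,d\Phi\Big|\le C(\ell+\rho).
\end{equation}

It remains to bound $\rho$. Conditionally on $X_k$,
\[
N\E\zeta_k^2\I_{\{\zeta_k>v\}}\le\psi(v):=\I_{\{v<N^{-1/2}\}}+2\Gamma^2L(v\sqrt N/\Gamma),\qquad\int_0^1\psi\le C\ell .
\]
Integrating in $v$ gives $N\E\zeta_k^2\min(1,\zeta_k/\lambda)\le C\ell/\lambda$, and likewise with $\lambda$ replaced by $1$. So the first part of $\varpi$ contributes at most $C\ell$ to $\rho$. The second contributes at most $\E\Psi(|W_k-u|)$, where $\Psi(v)=C\ell/\lambda$ for $v\le2\lambda$ and $\Psi(v)=\min(C\ell/\lambda,\psi(v/2))$ for $v>2\lambda$. The function $\Psi$ is nonincreasing and $\int_0^2\Psi\le C\ell$, so $\Psi(2)\le C\ell$.

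Given $X_k$, we have $|\xi_k|\le CN^{-1/2}$ with probability at least $1/2$. Also $\Pp(|r_k|>1)\le\Gamma\ell$. Consequently
\[
\Pp(|W_k-u|\le v)\le2\,\Pp(|W-u|\le v+CN^{-1/2})+2\Gamma\ell\le C(v+\ell+d).
\]
Integrating over the level sets of $\Psi$ yields
\[
\E\Psi(|W_k-u|)\le\Psi(2)+C\int_0^2\Psi+C\Psi(0)(\ell+d)\le C\ell+C\ell d/\lambda .
\]
These bounds are uniform in $u$, so \eqref{sm} gives $d\le C_1\lambda+C_1\ell d/\lambda$ with $C_1\ge1$. Take $\lambda=2C_1\ell$. If this exceeds $1$, the claim is trivial.
\end{proof}

\section{Proofs of the results in Section \ref{s2}}\label{sE}

\begin{proof}[Proof of Theorem \ref{main}]
Take $p_0$ larger, by at least $2$, than all the exponents $p$ that occur in our estimates. By \eqref{hs} and $\eta\ge|\Im z||\Im z'|$, every estimate can then be integrated against the measures $\mu_{g_i}$. In particular $|\Omega_{ij}|\le C$. Define $\Theta^\circ$ by replacing $g_i(H)$ with $(\chi g_i)(H)$, so that
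\[
\Theta^\circ=\sum_i\int(Z-e+\omega)\,d\mu_{g_i}.
\]
Here and below, the $i$th summand is computed in the $i$th direction. Lemma \ref{mean} gives $|\E\Theta^\circ|\le C\ell_N$.

Apply this bound to the direction $(0,1)$ and a smooth $g$ with values in $[0,1]$, supported in $(-7/2,7/2)$ and equal to $1$ near $[-3,3]$. In this direction $e=Nb$ and $\dot U=-dU/dz$. Since $\mathcal G$ is symmetric, $\omega=-\frac12\frac d{dz}\mathcal G(U,U)$. By Lemma \ref{det}(a), $\mathcal G(U,U)$ is single-valued and analytic off $[-3,3]$. Contour integration gives $\int e\,d\mu_g=N$ and $\int\omega\,d\mu_g=0$. Therefore
\[
\Pp(\|H\|>7/2)\le\E\big(N-\tr g(H)\big)\le C\ell_N .
\]

We now apply Lemma \ref{stein} to $W=\Theta^\circ-\E\Theta^\circ$, with
\[
W_k=\sum_i\int(Z^{(k)}-\E Z)\,d\mu_{g_i},\qquad A_k=N^{-1/2}\sum_i\I_{\{\Lambda_k^2\le7\}}\int\dot U_k\,d\mu_{g_i}.
\]
By symmetry under $z\mapsto\bar z$, $W_k$ is real and $A_k$ is Hermitian. Also $\|A_k\|_F\le C$. By \eqref{Z} and \eqref{y}, $r_k$ is a sum of integrals of terms
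\[
O\Big(\big|q_k(\dot U_k/\sqrt N)\big|\,\Big[\I_{\{\Lambda_k^2\le7\}}\min(1,|y_k|)+\I_{\{\Lambda_k^2>7\}}\Big]\Big).
\]
Since $y_k=q_k(U_k/\sqrt N)/\sqrt N$, Lemma \ref{qf}(b) applies to the first part conditionally on $X_k$. The second part is $O(N^{-1/2})$ in $L^2$ by Lemma \ref{apr}. With Minkowski's inequality, this proves \eqref{h1}.

In the $k$-coupling, $Q(A_k,\E_kA_k)=\E[Q(A_k,A_k')\mid X]$, where $A_k'$ is computed from $X'$. Removing the indicators changes $Q(A_k,A_k')$ by at most $C/N$ in $L^1$. Lemma \ref{rep} with $m=N$, together with \eqref{int}, now gives \eqref{h2} for
\[
\gamma_k=\sum_{i,j}\iint\partial_t\partial_{t'}(c_1+c_2+c_3)(k/N)\,d\mu_{g_i}(z)\,d\mu_{g_j}(z').
\]
Lemma \ref{stein} yields the variance bound in (i), and the bound in (ii) for $W$. Passing from $W$ to $\Theta$ costs $C|\E\Theta^\circ|+\Pp(\|H\|>7/2)\le C\ell_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
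We have $\tr SB-\tr\Sigma B=N^{-1}\sum_kq_k(D)$, and $D$ ranges over all Hermitian matrices when $\Sigma$ is invertible. For real $\x$, $q(A)$ depends only on the symmetric part of $A$. Splitting that part into real and imaginary parts proves (i).

If $\ell_N\to0$, the sums in (ii) satisfy Lindeberg's condition. Otherwise there are $\epsilon>0$, a subsequence, and Hermitian matrices $D$ with $\|D\|_F\le1$ and $\E q(D)^2\I_{\{|q(D)|>\epsilon\sqrt N\}}\ge\epsilon$. The variances $\E q(D)^2$ lie in $[\epsilon,K]$, and Lindeberg's condition fails. The summands are identically distributed, so Feller's converse shows that the standardized sums do not converge to $\mathcal N(0,1)$.

For (iii), write $D=\|D\|_F\,O\operatorname{diag}(d_i)O^*$ with $O$ unitary, so that $\sum d_i^2=1$. Take independent uniform signs $\epsilon_0,\dots,\epsilon_n$, and let $O^*\x$ have coordinates $\epsilon_i(1+\epsilon_0d_i)^{1/2}$. Then $\E\x\x^*=I$. In these coordinates, a centered quadratic form is $\epsilon_0\sum_iA_{ii}d_i$ plus a Rademacher chaos of order two with coefficients at most $2|A_{ij}|$. Its fourth moment is at most $C\|A\|_F^4$, which bounds $K$ and $\sqrt N\ell_N$. On the other hand $q(D)=\|D\|_F\,\epsilon_0$. So $\tr SB$ is an affine image of a symmetric binomial variable, and it has an atom of mass at least $cN^{-1/2}$.
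\end{proof}

\begin{proof}[Proof of \eqref{iid}]
The bound on $K$ follows by expanding the two variances. Let $A=A^*$, $\|A\|_F\le1$ and $u\ge1$. Write $q(A)=J_1+J_2$, where $J_2$ is the centered version of $\sum_iA_{ii}|x_i|^2\I_{\{|x_i|^2>u\}}$. Then $\E J_2^2\le\E|\xi|^4\I_{\{|\xi|^2>u\}}$. Burkholder's inequality for the off-diagonal part and direct expansion of the diagonal part give $\E J_1^4\le C+C\,\E|\xi|^8\I_{\{|\xi|^2\le u\}}$. Since $q^2\I_{\{|q|>u\}}\le16J_1^4/u^2+4J_2^2$,
\[
L(u)\le Cu^{-2}+C\,\E|\xi|^4\min(1,|\xi|^4/u^2).
\]
Integrate over $[1,\sqrt N]$, and use $L\le K$ on $[0,1]$.
\end{proof}

\end{document}
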